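\documentclass[a4paper]{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{noname}[theorem]{}
\numberwithin{equation}{theorem}

\renewcommand{\mathcal}{\mathscr}
\newcommand{\SE}{\mathcal E}
\newcommand{\SI}{\mathcal I}
\newcommand{\SJ}{\mathcal J}
\newcommand{\SN}{\mathcal N}
\newcommand{\SO}{\mathcal O}
\newcommand{\SQ}{\mathcal Q}
\newcommand{\ST}{\mathcal T}
\newcommand{\SX}{\mathcal X}
\newcommand{\SY}{\mathcal Y}
\newcommand{\PP}{\mathbf P}
\newcommand{\kk}{\mathbf k}
\newcommand{\wphi}{\widetilde\varphi}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Def}{Def}

\title[Deforming a finite morphism to an embedding]{Deforming a finite morphism to an embedding by Nakayama's lemma}
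\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14B10, 14D15, 14D06}
\keywords{deformation of morphisms, finite cover, embedding, rope}

\begin{document}

\begin{abstract}
Let $\varphi$ be a finite cover, by a smooth variety, of a smooth subvariety $Y$ of projective space. A first order deformation of $\varphi$ determines a homomorphism from the conormal bundle of $Y$ to the trace--zero module of the cover. Gallego, Gonz\'alez and Purnaprajna proved that $\varphi$ deforms to an embedding if this homomorphism is surjective and $\varphi$ is unobstructed, with an algebraic formally semiuniversal deformation. We prove their theorem by one application of Nakayama's lemma, with no use of ropes or Hilbert polynomials. The same local computation recovers their theorem on the smoothing of ropes and allows the surjectivity hypothesis to be weakened.
\end{abstract}

\maketitle

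\section*{Introduction}

The aim of this note is to give a short proof (see Proposition~\ref{key} and Theorem~\ref{main}) of the criterion of Gallego, Gonz\'alez and Purnaprajna \cite[Theorem 1.5]{GGP} for deforming a finite morphism $\varphi\colon X\to Y\subset\PP^N$ to an embedding. The idea is the following. Let $\Phi\colon\SX\to\PP^N_T$ be a deformation of $\varphi$ with parameter $t$. A local equation $f$ of $Y$ vanishes on the central fiber of $\SX$, so $\Phi^*f/t$ is regular. The hypothesis of the criterion says that these quotients, together with $1$, generate the module $\Phi_*\SO_\SX$ modulo $t$. By Nakayama's lemma they generate it near $t=0$. Where $t\neq0$ they are all pulled back from projective space, so there $\Phi$ is a closed immersion.

\medskip
\noindent
The original proof \cite[Proposition 1.4]{GGP} goes through the flat limit of the images, an approach that comes from work on curves by Fong \cite{Fong}, by Gonz\'alez \cite{Gon} and by the three authors \cite{GGP08}. It attaches an embedded rope to the first order deformation, and places this rope inside the flat limit by means of Gonz\'alez's theorem on images of infinitesimal deformations \cite[Theorem 3.8]{Gon}. It then compares the Hilbert polynomials of five schemes: $X$, the rope, the flat limit, a general fiber of $\SX$ and its image. The later papers \cite{BGMR} and \cite{BGM} draw on the criterion from \cite{GGP}, and we know of no other proof of it. The argument below needs none of those steps, and from \cite{GGP} and \cite{Gon} it takes only definitions.

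\medskip
\noindent
Dividing the equations of $Y$ by the parameter is a classical device. It underlies the deformation to the normal cone \cite[Chapter 5]{Ful} and Mori's degeneration of hypersurfaces to cyclic covers \cite{Mori}. The use of it closest to ours is due to Catanese and Lee \cite{CL}, who iterate it to describe limits of hypersurface embeddings. Our observation is that, combined with Nakayama's lemma, it proves the whole criterion, in any codimension.

\medskip
\noindent
The proof is complete in Section~\ref{sec.main}, and the other two sections contain applications. In Section~\ref{sec.ropes} we read off the ideal of the flat limit, which gives the smoothing theorem for ropes \cite[Theorem 2.2]{GGP}. In Section~\ref{sec.normal} we replace generation as a module by generation as an algebra. The resulting condition, unlike surjectivity, puts no bound on the degree of the cover in terms of the codimension of $Y$.

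\section{From a first order deformation to a family of embeddings}\label{sec.main}

We first fix notation and recall the homomorphism that appears in the criterion. Then we prove the criterion for a given family (Proposition~\ref{key}) and deduce the theorem.

\begin{noname}\label{setup}
{\bf Notation and conventions.} The setting is that of \cite{GGP}.
\begin{enumerate}
\item The ground field $\kk$ is algebraically closed of characteristic $0$, and $\Delta=\Spec\kk[\epsilon]/(\epsilon^2)$.
\item $\pi\colon X\to Y$ is a finite surjective morphism of degree $n\geq2$ between smooth, irreducible, projective varieties. We write $\pi_*\SO_X=\SO_Y\oplus\SE$, where $\SE$ is the trace--zero module.
\item $Y$ is embedded in $\PP^N$ with ideal sheaf $\SI$, and $\varphi\colon X\to\PP^N$ is the composite morphism.
\item A \emph{deformation of $\varphi$} over a pointed scheme $(S,0)$ is an $S$--morphism $\Phi\colon\SX\to\PP^N_S$, with $\SX\to S$ proper, flat and surjective, together with an identification of $\Phi_0$ with $\varphi$. Isomorphism classes of deformations over local Artin $\kk$--algebras form a functor $\Def_\varphi$, and $\varphi$ is \emph{unobstructed} if this functor is smooth.
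\item A deformation over $(M,0)$ is \emph{algebraic} if $M$ is of finite type over $\kk$. It is \emph{formally semiuniversal} if the induced map $\Hom(\widehat\SO_{M,0},-)\to\Def_\varphi$ is smooth and is bijective on tangent spaces.
\item $(T,0)$ is a pointed, smooth, irreducible algebraic curve. To \emph{shrink} $T$ is to replace it by an open neighborhood of $0$. We fix a local parameter $t$ at $0$, which identifies the first infinitesimal neighborhood of $0$ with $\Delta$, and we shrink $T$ so that $t$ is regular and vanishes only at $0$. Note that, if $Z\to T$ is proper, a closed subset of $Z$ that misses the fiber $Z_0$ becomes empty after shrinking $T$.
\end{enumerate}
\end{noname}

\begin{noname}\label{Psi}
{\bf The homomorphism $\Psi$.} Let $\SN_\varphi=\coker(\ST_X\to\varphi^*\ST_{\PP^N})$. Restricting derivations to $\SI$ gives a map $\varphi^*\ST_{\PP^N}\to\pi^*\SN_{Y,\PP^N}$ that vanishes on $\ST_X$. On global sections it induces
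\[
\Psi\colon H^0(\SN_\varphi)\longrightarrow H^0(\pi^*\SN_{Y,\PP^N})=\Hom(\SI/\SI^2,\SO_Y\oplus\SE).
\]
Its component in $\Hom(\SI/\SI^2,\SE)$ is denoted $\Psi_2$. These are the maps of \cite[Proposition 3.7]{Gon} and \cite[Proposition 1.2]{GGP}.

Let $\wphi\colon\widetilde X\to\PP^N_\Delta$ be a first order deformation of $\varphi$. As $X$ is smooth, $\widetilde X$ is locally isomorphic to $X\times\Delta$. In such a trivialization, a local function $f$ on $\PP^N$ pulls back to $\wphi^*f=\varphi^*f+\epsilon\,Df$, where the derivation $D$ is a local section of $\varphi^*\ST_{\PP^N}$. The \emph{class} $\nu\in H^0(\SN_\varphi)$ of $\wphi$ is the section locally represented by $D$. So, by definition,
\begin{equation}\label{first.order}
\wphi^*f=\epsilon\,\Psi(\nu)(f)\qquad\text{for every local section $f$ of $\SI$.}
\end{equation}
\end{noname}

\begin{proposition}\label{key}
Let $\Phi\colon\SX\to\PP^N_T$ be a deformation of $\varphi$ over $(T,0)$, and let $\nu$ be the class of $\Phi_\Delta$. Assume that $\Psi_2(\nu)\colon\SI/\SI^2\to\SE$ is surjective. Then, after shrinking $T$, the morphism $\Phi$ is finite and $t$ annihilates
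\[
\SQ=\coker\bigl(\SO_{\PP^N_T}\longrightarrow\Phi_*\SO_\SX\bigr).
\]
Consequently $\Phi$ is a closed immersion over $T\smallsetminus\{0\}$, and so is $\Phi_s$ for each $s\neq0$.
\end{proposition}

\begin{proof}
A proper morphism is finite over a neighborhood of any point at which its fiber is finite \cite[III, 4.4.11]{EGA}. Since $\Phi$ is proper and $\varphi$ is finite, we may therefore shrink $T$ so that $\Phi$ is finite.

Fix $y\in Y$. Let $A$ and $B$ be the stalks of $\SO_{\PP^N_T}$ and $\Phi_*\SO_\SX$ at $(y,0)$, and let $C$ be the image of $A$ in $B$. Then $B$ is a finite module over the local ring $A$, and
\[
B/tB=\SO_{Y,y}\oplus\SE_y .
\]
For $f\in\SI_y$, formula \eqref{first.order} gives $\Phi^*f$ modulo $t^2B$. It shows that there is $g_f\in B$ with
\begin{equation}\label{divide}
\Phi^*f=t\,g_f,\qquad g_f \bmod tB=\Psi(\nu)(f).
\end{equation}
Since $\Psi_2(\nu)$ is surjective, $1$ and the $g_f$ generate the $A$--module $B/tB$. By Nakayama's lemma they generate $B$. But $t\cdot1$ and $t\,g_f=\Phi^*f$ belong to $C$. Hence
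\begin{equation}\label{conductor}
tB\subset C.
\end{equation}

Thus the coherent sheaf $t\SQ$ has zero stalk at each point of $Y\times\{0\}$. The same holds at the other points of $\PP^N\times\{0\}$, which lie outside the closed set $\Phi(\SX)$. Shrinking $T$, we get $t\SQ=0$. Over $T\smallsetminus\{0\}$ the function $t$ is invertible, so $\SQ$ vanishes there, and this means that the finite morphism $\Phi$ is a closed immersion there. Closed immersions are stable under base change, which gives the assertion on $\Phi_s$.
\end{proof}

\noindent To obtain the theorem it remains to choose a curve with the prescribed tangent vector in the base of the semiuniversal deformation. This routine step is the same as in \cite{GGP}.

\begin{theorem}[{\cite[Theorem 1.5]{GGP}}]\label{main}
Let $\wphi$ be a first order deformation of $\varphi$, with class $\nu\in H^0(\SN_\varphi)$. Assume that
\begin{enumerate}
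\item $\varphi$ is unobstructed and has an algebraic formally semiuniversal deformation;
\item $\Psi_2(\nu)\colon\SI/\SI^2\to\SE$ is surjective.
\end{enumerate}
Then $\varphi$ has a deformation $\Phi\colon\SX\to\PP^N_T$ over a smooth irreducible algebraic curve $(T,0)$ with the following properties:
\begin{enumerate}
\item[(a)] all the fibers $\SX_s$ are smooth, irreducible and projective;
\item[(b)] $\Phi_\Delta=\wphi$;
\item[(c)] $\Phi_s$ is a closed immersion whenever $s\neq0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $(M,0)$ be the base of the deformation in (1). The functor $\Hom(\widehat\SO_{M,0},-)$ is smooth over the smooth functor $\Def_\varphi$, so $M$ is smooth at $0$. Moreover, $\wphi$ is induced by a tangent vector $v\colon\Delta\to M$, and $v\neq0$ because $\Psi(\nu)\neq0$. Choose regular parameters $t,x_2,\dots,x_d$ at $0$ with $v^*t=\epsilon$ and $v^*x_j=0$. Near $0$, the equations $x_2=\dots=x_d=0$ define a smooth irreducible curve $T$. The restriction $\Phi$ of the family to $T$ satisfies (b), and Proposition~\ref{key} gives (c) after shrinking $T$.

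The morphism $\SX\to T$ is flat with smooth central fiber, so it is smooth near that fiber \cite[IV, 17.5.1]{EGA}. Being proper, it is smooth after shrinking $T$. The function $s\mapsto h^0(\SO_{\SX_s})$ is upper semicontinuous \cite[\S5]{Mum} and equals $1$ at $0$, so after shrinking once more the fibers are connected, hence irreducible. They are projective by (c) and because $\SX_0=X$. This proves (a).
\end{proof}

\section{A first application: the limit of the images}\label{sec.ropes}

The proof in \cite{GGP} also shows that the images of the embeddings $\Phi_s$ degenerate to a rope. In this section we derive that fact from \eqref{divide} and \eqref{conductor}.

\begin{definition}
A \emph{rope on $Y$ in $\PP^N$ with conormal bundle $\SE$} is a closed subscheme whose ideal $\SJ$ satisfies $\SI^2\subset\SJ\subset\SI$ and $\SI/\SJ\simeq\SE$. Equivalently, $\SJ$ is the kernel of $\SI\to\SI/\SI^2\xrightarrow{\tau}\SE$ for some surjection $\tau$. We denote this rope by $Y_\tau$.
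\end{definition}

\begin{proposition}\label{limit}
In the situation of Proposition~\ref{key}, with $T$ shrunk as there, let $\SY\subset\PP^N_T$ be the scheme--theoretic image of $\Phi$. Then $\SY$ is flat over $T$, $\SY_s\simeq\SX_s$ for $s\neq0$, and $\SY_0=Y_{\Psi_2(\nu)}$.
\end{proposition}

\begin{proof}
The sheaf $\SO_\SY\subset\Phi_*\SO_\SX$ has no $\SO_T$--torsion, so it is flat over the smooth curve $T$. By Proposition~\ref{key}, $\SX\to\SY$ is an isomorphism over $T\smallsetminus\{0\}$.

The support of $\SY_0$ is $Y$. Fix $y\in Y$ and keep the notation of the proof of Proposition~\ref{key}. The local ring of $\SY$ at $(y,0)$ is $C$, so the ideal of $\SY_0$ at $y$ consists of those $f\in\SO_{\PP^N,y}$ for which $\Phi^*f\in tC$. Such an $f$ satisfies $\varphi^*f=0$, so it lies in $\SI_y$. For $f\in\SI_y$ we have
\[
\Phi^*f\in tC\iff g_f\in C\iff\Psi(\nu)(f)\in\SO_{Y,y}\iff\Psi_2(\nu)(f)=0 .
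\]
The first equivalence holds because $t$ is not a zero divisor in $B$. The second holds because, by \eqref{conductor}, $C$ is the full preimage of its image $\SO_{Y,y}$ in $B/tB$.
\end{proof}

\begin{theorem}[{\cite[Theorem 2.2]{GGP}}]
Assume Condition (1) of Theorem~\ref{main}, and let $\tau\colon\SI/\SI^2\to\SE$ be a surjection lying in the image of $\Psi_2$. Then $Y_\tau$ is the central fiber of a closed subscheme of $\PP^N_T$, flat over a smooth irreducible curve $T$, whose other fibers are smooth and irreducible.
\end{theorem}

\begin{proof}
Write $\tau=\Psi_2(\nu)$. Since $\ST_X\to\varphi^*\ST_{\PP^N}$ is injective, every element of $H^0(\SN_\varphi)$ is the class of a first order deformation \cite[Lemma 3.4.7]{Ser}. Apply Theorem~\ref{main} to one with class $\nu$, and then Proposition~\ref{limit}.
\end{proof}

\section{A second application: covers embedded in the normal bundle}\label{sec.normal}

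The section $\Psi(\nu)$ of $\pi^*\SN_{Y,\PP^N}$ is a $Y$--morphism from $X$ to the total space of the normal bundle of $Y$. It is a closed immersion exactly when
\begin{equation}\tag{$*$}\label{generate}
\text{the image of $\Psi(\nu)\colon\SI/\SI^2\to\pi_*\SO_X$ generates $\pi_*\SO_X$ as an $\SO_Y$--algebra.}
\end{equation}
Surjectivity of $\Psi_2(\nu)$ implies \eqref{generate}. We show that this weaker condition is enough to produce embeddings.

\begin{proposition}\label{algebra}
Let $\Phi$ be a deformation of $\varphi$ over $(T,0)$ such that the class $\nu$ of $\Phi_\Delta$ satisfies \eqref{generate}. Then, after shrinking $T$, $\Phi_s$ is a closed immersion for each $s\neq0$.
\end{proposition}

\begin{proof}
As $\pi_*\SO_X$ is coherent, there is an integer $e$ such that $1$ and the products of at most $e$ local sections of the image of $\Psi(\nu)$ generate $\pi_*\SO_X$ as an $\SO_Y$--module. Make $\Phi$ finite and define $A$, $B$, $C$ and $g_f$ as in the proof of Proposition~\ref{key}. By Nakayama's lemma, the products $g_{f_1}\cdots g_{f_j}$ with $0\leq j\leq e$ generate the $A$--module $B$. Since
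\[
t^e\,g_{f_1}\cdots g_{f_j}=t^{e-j}\,\Phi^*(f_1\cdots f_j)\in C,
\]
we get $t^eB\subset C$. The last paragraph of that proof now applies to $t^e\SQ$ in place of $t\SQ$.
\end{proof}

\begin{corollary}
Theorem~\ref{main} remains true if Condition (2) is replaced by \eqref{generate}.
\end{corollary}

\begin{proof}
Since $n\geq2$, Condition \eqref{generate} implies $\Psi(\nu)\neq0$. So the proof of Theorem~\ref{main} applies, with Proposition~\ref{algebra} in place of Proposition~\ref{key}.
\end{proof}

\begin{remark}
A surjection $\SI/\SI^2\to\SE$ can exist only if $n-1\leq\operatorname{codim}Y$. Condition \eqref{generate} imposes no such bound, as a classical family shows (see \cite{Mori} and the introduction of \cite{CL}). Let $Y=\{\sigma=0\}$ be a smooth hypersurface of degree $d$ in $\PP^N$, $N\geq2$, and let $h$ be a form of degree $nd$ that cuts a smooth divisor on $Y$. In the total space of $\SO_{\PP^N}(d)$, with tautological section $w$, the equations
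\[
\sigma=tw,\qquad w^n=h
\]
define a deformation of a smooth cyclic cover of $Y$ of degree $n$. Here $\Psi(\nu)$ sends $\sigma$ to $w$, so \eqref{generate} holds for every $n$, whereas $\Psi_2(\nu)$ is surjective only for $n=2$. The fibers with $t\neq0$ are embedded as the hypersurfaces $\sigma^n=t^nh$.
\end{remark}

\end{document}
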